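\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\m{\mathfrak{m}}
\newcommand{\Wall}{\mathrm{Wall}}

\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\ptilt}{ptilt}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{Lem}[Thm]{Lemma}
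\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\title[Tilting fans via essential extensions]{Tilting fans in relative dimension one\\ via essential extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be projective over a noetherian complete local ring $R$, with closed fibre of dimension at most one and $\mathbb R\Gamma(Y,\O_Y)\cong R$. Tomonaga proved that the pretilting bundles on $Y$ span a simplicial fan which depends only on the closed fibre, whose maximal cones are the closures of the stability chambers, and whose facets record mutation. We give a short direct proof in the same generality. The tilting bundle of a chamber is read off from an essential extension of maximal length of a sum of two line bundles, and Serre duality on the closed fibre shows that such an extension exists. The silting--simple-minded correspondence, TF equivalence and formal geometry are not used.
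\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The classes of tilting objects in a Grothendieck group often fit together into a fan. For a finite-dimensional algebra, the fan of two-term presilting complexes was studied by Demonet--Iyama--Jasso \cite{DIJ19}. Br\"ustle--Smith--Treffinger showed that its open maximal cones are chambers for King stability \cite{BST19}, and Asai showed that every chamber arises in this way \cite{Asa21}. On the geometric side, Van den Bergh constructed tilting bundles for morphisms with one-dimensional fibres \cite{VdB04}. Tomonaga recently described all such bundles by a fan \cite{Tom26}. Our purpose is to give a simpler proof of this description.

Fix a noetherian complete local ring $(R,\m,k)$ and a projective morphism $\pi\colon Y\to X=\Spec R$ with closed fibre $C:=Y\times_Rk$, such that
\begin{equation}\label{eq:setup}
\mathbb R\pi_*\O_Y\cong\O_X,\qquad \dim C\le1.
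\end{equation}
Nothing is assumed about $k$, the characteristic of $R$, the flatness of $\pi$ or the reducedness of $C$.

We use the terminology of \cite{Tom26}. A vector bundle $U$ is \emph{pretilting} if $\Ext_Y^{>0}(U,U)=0$, and \emph{tilting} if moreover $\thick(U)=\per Y$. The sets $\ptilt Y\supseteq\tilt Y$ consist of the basic such bundles, up to isomorphism. A bundle $U\in\ptilt Y$ with indecomposable summands $U_i$ spans the cones
\[
C(U):=\sum_i\mathbb R_{\ge0}[U_i],\qquad
C(U)^\circ:=\sum_i\mathbb R_{>0}[U_i]
\]
in $V:=K_0(\per Y)_{\mathbb R}$. Let $\Sigma(Y)$ be the set of all $C(U)$.

Each $\theta\in V$ is an additive function on the coherent sheaves $M$ supported on $C$, through the Euler pairing
\[
\theta(M):=\langle\theta,M\rangle,\qquad
\langle F,M\rangle:=\sum_i(-1)^i\ell_R\Ext_Y^i(F,M).
\]
Such an $M\ne0$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta\le0$ on all its subsheaves. Let $V_{>0}$ be the half-space of positive rank, and let $\Wall\subseteq V_{>0}$ be the set of $\theta$ for which a semistable sheaf exists. A \emph{chamber} is a connected component of $V_{>0}\setminus\overline{\Wall}$.

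We prove the following, which is the first theorem in the introduction of \cite{Tom26}. The classification results that come after it in that paper are not reproved here.

\begin{IntroThm}[Tomonaga]\label{intro:main}
Assume \eqref{eq:setup}.
\begin{enumerate}
\item $\Sigma(Y)$ is a rational simplicial fan. Its maximal cones are the $C(\E)$ with $\E\in\tilt Y$.
\item The map $\E\mapsto C(\E)^\circ$ is a bijection from $\tilt Y$ to the set of chambers.
\item Distinct $\E,\E'\in\tilt Y$ differ by an irreducible mutation exactly when $C(\E)$ and $C(\E')$ have a common facet.
\item Restriction to $C$ respects indecomposable summands and induces
\[
\ptilt Y\xrightarrow{\ \sim\ }\ptilt C,\qquad
\bigl(K_0(\per Y),\Sigma(Y)\bigr)\xrightarrow{\ \sim\ }
\bigl(K_0(\per C),\Sigma(C)\bigr).
\]
\end{enumerate}
\end{IntroThm}

The hard point is surjectivity in (2). An integral parameter off the walls gives a length heart, and one must produce a tilting bundle from it. Asai's proof for algebras invokes the Koenig--Yang correspondence \cite{KY14} at this point. Tomonaga invokes Fushimi's extension of it to complete local bases \cite[Theorem 3.6]{Fus26}, which rests on Koszul duality for dg algebras and derived completion. He then passes to real parameters by developing TF equivalence and semistable reduction for sheaves. Finally, he deduces (4) from (2) and from the lifting of line bundles by Grothendieck's existence theorem.

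We begin instead with (4), which follows from Nakayama's lemma and a two-term presentation (Section \ref{sec:closed-fibre}). Serre duality on $C$ then gives (1) in a few lines, and (3) follows from a sign count (Section \ref{sec:fan}). For (2), let $(\T,\F)$ be the torsion pair of an integral parameter $\theta$ off the walls, and let $\H$ be the tilted heart. The main observation of Section \ref{sec:chambers} is that one object of $\H$ controls the length of every $P\in\T$: for a fixed large $m$,
\[
\ell_\H(P)\le(\rk\theta)\dim_k\Hom_\H\bigl(P,\omega_C(-m)[1]\bigr).
\]
The right side is bounded on the essential extensions of $\O_C(m)\oplus\O_C(m+1)$ in $\T$. A longest one, together with its kernel, is the required tilting bundle. The simple quotients of its summands put its facets inside $\Wall$, so real parameters need only a connectedness argument.

Several ingredients come from earlier work. Building projective objects from bounded essential extensions is the method of Gabber's argument in \cite[Proposition 2.14]{Del90}. Numerical torsion pairs are due to Baumann--Kamnitzer--Tingley \cite{BKT14}. The passage to a length heart is Asai's \cite{Asa21}, and it was carried over to sheaves in \cite{Tom26}. Further sources are indicated where they are used. All of these steps are proved below, and no result of \cite{Tom26} or \cite{Fus26} is assumed.

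\subsection*{Conventions}
We write $F_C$ for the restriction of a bundle $F$ to $C$, and $|F|$ for the number of isomorphism classes of its indecomposable summands. The category $\Fac F$ consists of the quotient sheaves of objects of $\add F$. On $C$ we put $h^i:=\dim_kH^i(C,-)$ and $\chi:=h^0-h^1$.

Since Hom modules are finite over $R$, vector bundles form a Krull--Schmidt category, and minimal $(\add F)$-approximations exist. Let $U\oplus A$ be basic tilting with $A$ indecomposable. Its \emph{irreducible right mutation} at $A$ is $U\oplus A'$, where $A'[1]$ is the cone of a minimal right $(\add U)$-approximation of $A$. Left mutation is dual \cite{AI12}.

Besides basic properties of coherent cohomology, we use four standard facts.
\begin{enumerate}
\item[(S1)] The powers $L^j$, $j\in\mathbb Z$, of an ample line bundle generate $\per Y$ as a thick subcategory \cite[Sections 1--2]{Nee96}.
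\item[(S2)] The indecomposable summands of a basic tilting bundle give a $\mathbb Z$-basis of $K_0(\per Y)$ \cite[Theorem 2.27]{AI12}.
\item[(S3)] A projective Cohen--Macaulay $k$-scheme of pure dimension one has a coherent sheaf $\omega$ with
\[
\Ext^i(M,F\otimes\omega)\cong\Hom_k\bigl(\Ext^{1-i}(F,M),k\bigr)\qquad(i=0,1)
\]
for all coherent $M$ and all vector bundles $F$ \cite[Tags 0BS2 and 0BS3]{Sta}.
\item[(S4)] Let $(\T,\F)$ be a torsion pair in an abelian category $\A$. The objects of $D^b(\A)$ with $H^{-1}\in\F$, $H^0\in\T$ and no other cohomology form an abelian category $\H$. Its short exact sequences are the triangles with terms in $\H$, and $(\F[1],\T)$ is a torsion pair in $\H$ \cite[Section I.2]{HRS96}. In particular, $\T$ is closed under subobjects in $\H$, and each simple object of $\H$ lies in $\T$ or in $\F[1]$.
\end{enumerate}

\section{Tilting bundles and the closed fibre}\label{sec:closed-fibre}

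This section reduces the study of bundles and walls to the curve $C$.

\begin{Thm}[Reduction to the closed fibre]\label{thm:restriction}
The morphism $C\to\Spec k$ again satisfies \eqref{eq:setup}. The map $U\mapsto U_C$ is a bijection between the isomorphism classes of pretilting bundles on $Y$ and on $C$. It respects indecomposable summands, and $U$ is tilting if and only if $U_C$ is. The induced map $K_0(\per Y)\to K_0(\per C)$ is an isomorphism which identifies ranks, pretilting cones and the sets $\Wall$.
\end{Thm}

Two facts will be used without comment. By properness, every nonempty closed subset of $Y$ meets $C$. Also, $Y$ is connected because $H^0(Y,\O_Y)=R$ is local.

\subsection{Cohomology and completions}

\begin{Lem}\label{lem:two-sections}
There is an ample line bundle $\O(1)$ on $Y$ generated by two sections. Moreover:
\begin{enumerate}
\item For every vector bundle $F$, the functors $\Ext_Y^{i}(F,-)$ vanish on $\Coh Y$ for $i\ge2$. Thus $\Ext_Y^1(F,-)$ is right exact.
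\item For every $j\in\mathbb Z$, one has $\thick(\O(j)\oplus\O(j+1))=\per Y$.
\end{enumerate}
\end{Lem}
\begin{proof}
Embed $Y$ in a projective space over $R$. Homogeneous prime avoidance gives a form $s$ of positive degree vanishing at no generic point of $C$. It has finitely many zeros on $C$, so there is a form $t$ of positive degree vanishing at none of them. After taking powers, $s$ and $t$ are sections of the same ample line bundle $\O(1)$. They have no common zero on $C$, hence none on $Y$.

The two affine opens $Y_s,Y_t$ cover $Y$, which gives (1). The Koszul sequences
\[
0\longrightarrow\O(i-1)\longrightarrow\O(i)^{\oplus2}\longrightarrow\O(i+1)\longrightarrow0
\]
and (S1) give (2).
\end{proof}

The next lemma will be applied to completion, lifting and mutation. It is a variant of Bongartz's construction \cite{Bon81}; compare \cite[Section 3.2]{VdB04} and \cite[Proposition 2.1]{Tom26}.

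\begin{Lem}[Kernels of approximations]\label{lem:kernel}
Let $U$ be pretilting and let $F\in\Fac U$ be a vector bundle. A right $(\add U)$-approximation of $F$ gives an exact sequence of vector bundles
\[
0\longrightarrow K\longrightarrow U_0\longrightarrow F\longrightarrow0,
\]
and $U\oplus K$ is pretilting. It is tilting if $\thick(U\oplus F)=\per Y$.
\end{Lem}
\begin{proof}
The approximation is surjective because $F\in\Fac U$. The approximation property and $\Ext^1(U,U_0)=0$ give $\Ext^1(U,K)=0$. For $M=U\oplus K$, the exact sequence
\[
0=\Ext^1(U_0,M)\longrightarrow\Ext^1(K,M)\longrightarrow\Ext^2(F,M)=0
\]
gives the remaining vanishing. The last assertion holds since $F\in\thick(U\oplus K)$.
\end{proof}

\begin{Prop}[Completion]\label{prop:completion}
Every pretilting bundle $U$ is a summand of a tilting bundle. Hence $K_0(\per Y)$ is free of finite rank $n$, and the classes of the distinct indecomposable summands of $U$ are part of a basis. One has $|U|\le n$, with equality exactly when $U$ is tilting.
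\end{Prop}
\begin{proof}
Since $\O_Y$ is pretilting, we may assume $U\ne0$. Then $U$ has positive rank. For $j\gg0$, put $F:=\O(j)\oplus\O(j+1)$. The bundle $U^\vee\otimes F$ is globally generated and $U\otimes U^\vee\otimes F\to F$ is surjective, so $F\in\Fac U$. Lemmas \ref{lem:two-sections} and \ref{lem:kernel} give a tilting bundle $U\oplus K$. The other assertions follow from (S2).
\end{proof}

\subsection{Restriction and lifting}

The Nakayama argument below is that of \cite[Section 1.1]{Tom26}. For the analogous lifting theorem over noetherian algebras, see \cite{Kim24}.

\begin{Lem}\label{lem:nakayama}
For vector bundles $F,G$ on $Y$, one has $\Ext_Y^1(F,G)=0$ if and only if $\Ext_C^1(F_C,G_C)=0$. In this case every morphism $F_C\to G_C$ lifts to $Y$.
\end{Lem}
\begin{proof}
Put $N:=F^\vee\otimes G$. Generators of $\m$ give an exact sequence $N^{\oplus a}\to N\to N_C\to0$. Since $H^1$ is right exact, $H^1(N_C)\cong H^1(N)/\m H^1(N)$, and Nakayama's lemma gives the equivalence. If $H^1(N)=0$, then the quotient $\m N$ of $N^{\oplus a}$ also has $H^1=0$. So $H^0(N)\to H^0(N_C)$ is surjective.
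\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
Lemma \ref{lem:nakayama} with $F=G=\O_Y$ gives $H^1(C,\O_C)=0$ and $H^0(C,\O_C)=k$. Thus the results above apply to $C$, with the line bundle $\O_C(1)$. By the same lemma, a bundle $U$ is pretilting if and only if $U_C$ is.

\emph{Injectivity and summands.}
Let $U,U'$ be pretilting with $U_C\cong U'_C$. By Lemma \ref{lem:nakayama}, the isomorphism lifts to a map $U\to U'$. This map is surjective by Nakayama's lemma, and is an isomorphism because the ranks agree. If $U$ is indecomposable, then $\End(U_C)$ is a nonzero quotient of the local ring $\End(U)$, so $U_C$ is indecomposable.

Let $G$ be a basic tilting bundle on $Y$. Then $\thick(G_C)$ contains $\O_C\oplus\O_C(1)$, so $G_C$ is basic tilting. By (S2), restriction takes a basis of $K_0(\per Y)$ to a basis of $K_0(\per C)$. The count in Proposition \ref{prop:completion} now shows that a pretilting bundle $U$ is tilting if and only if $U_C$ is.

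\emph{Surjectivity.}
Let $F$ be a vector bundle on $C$. After replacing $G$ by a negative twist, we have $F\in\Fac G_C$. Lemma \ref{lem:kernel} gives
\[
0\longrightarrow K\longrightarrow(G_0)_C\longrightarrow F\longrightarrow0,
\qquad G_0\in\add G,
\]
with $G_C\oplus K$ pretilting. Since $|G_C|=n$, we have $K\cong(G_1)_C$ for some $G_1\in\add G$. Lift the inclusion to $u\colon G_1\to G_0$. As $F$ is locally free, $u\otimes\kappa(y)$ is injective at every closed point $y$. Thus the cokernel of $u$ is a vector bundle restricting to $F$. It is pretilting whenever $F$ is.

\emph{Walls.}
For a coherent sheaf on $C$, the Euler pairing and the subsheaves are the same over $Y$ and over $C$. It remains to replace a $\theta$-semistable sheaf $M$ on $Y$ by one on $C$. Take the largest $j$ with $\m^jM\ne0$, and choose $a\in\m^j$ with $aM\ne0$. Then $aM$ is killed by $\m$. It is a subsheaf of $M$, so $\theta\le0$ on its subsheaves. It is a quotient of $M$, so $\theta(aM)\ge0$. Hence it is $\theta$-semistable.
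\end{proof}

We identify the two Grothendieck groups from now on. If $\dim C=0$, then $C=\Spec k$. In that case $n=1$, $\tilt Y=\{\O_Y\}$ and $\Wall=\varnothing$, so Theorem \ref{intro:main} holds.

Assume henceforth that $\dim C=1$. Every nonzero global section of $\O_C$ is a unit, so $\O_C$ has no nonzero subsheaf of finite support. Thus $C$ is Cohen--Macaulay of pure dimension one, and (S3) supplies its dualizing sheaf $\omega$.

\section{The tilting fan and mutation}\label{sec:fan}

We first show that pretilting bundles with overlapping cones coincide, and then construct the exchange sequence at a facet. The corresponding statements for algebras are in \cite{DIJ19} and \cite{AIR14}.

\begin{Thm}\label{thm:fan}
\leavevmode
\begin{enumerate}
\item For $U,U'\in\ptilt Y$, one has $C(U)\cap C(U')=C(W)$, where $W$ is their largest common summand. The set $\Sigma(Y)$ is a rational simplicial fan whose maximal cones are those of the tilting bundles.
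\item Let $U\oplus A$ and $U\oplus B$ be distinct basic tilting bundles, with $A,B$ indecomposable. After possibly interchanging $A$ and $B$, there is an exact sequence
\[
0\longrightarrow B\longrightarrow U_0\longrightarrow A\longrightarrow0
\]
whose maps are a minimal left and a minimal right $(\add U)$-approximation.
\end{enumerate}
\end{Thm}

\subsection{Pretilting cones}

The following sign rules are those used for modules in \cite{Yur18,BST19}.

\begin{Lem}\label{lem:signs}
Let $U\in\ptilt C$, $\theta\in C(U)^\circ$ and $M\in\Coh C$.
\begin{enumerate}
\item If $\Hom(U,M)=0$, then $\theta(M)\le0$, with equality exactly when $\Ext^1(U,M)=0$.
\item If $0\ne M\in\Fac U$, then $\theta(M)>0$.
\end{enumerate}
\end{Lem}
\begin{proof}
The value $\theta(M)$ is a combination, with positive coefficients, of the numbers $\dim_k\Hom(U_i,M)-\dim_k\Ext^1(U_i,M)$. This gives (1). In (2), we have $\Hom(U,M)\ne0$, and $\Ext^1(U,M)=0$ by right exactness.
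\end{proof}

\begin{Prop}\label{prop:disjoint}
If $U,U'\in\ptilt Y$ and $C(U)^\circ\cap C(U')^\circ\ne\varnothing$, then $U\cong U'$.
\end{Prop}
\begin{proof}
By Theorem \ref{thm:restriction}, we may take $Y=C$. Let $\theta$ lie in both cones, and suppose $\Ext^1(U,U')\ne0$. By (S3), there is a nonzero map $U'\to U\otimes\omega$. Its image $M$ lies in $\Fac U'$, so $\theta(M)>0$. On the other hand, $\Hom(U,M)$ embeds in $\Hom(U,U\otimes\omega)$, which is dual to $\Ext^1(U,U)=0$. So $\theta(M)\le0$, a contradiction.

By symmetry, $U\oplus U'$ is pretilting. Its distinct indecomposable summands have linearly independent classes by Proposition \ref{prop:completion}. Comparing the two expressions for $\theta$ gives $U\cong U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fan}(1)]
By Proposition \ref{prop:completion}, $C(U)$ is spanned by part of a lattice basis. Its faces are the $C(W)$ for the summands $W$ of $U$, and it is the union of their relative interiors $C(W)^\circ$. Proposition \ref{prop:disjoint} therefore gives the intersection formula, and $\Sigma(Y)$ is a fan. By Proposition \ref{prop:completion} again, every cone is a face of a tilting cone, and the tilting cones are exactly those of dimension $n$.
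\end{proof}

\subsection{Facets and exchange sequences}

\begin{proof}[Proof of Theorem \ref{thm:fan}(2)]
Let $\Pi\subset V$ be the hyperplane spanned by $C(U)$. Two tilting completions of $U$ on the same side of $\Pi$ would have overlapping open cones near $\sum_i[U_i]$. By Proposition \ref{prop:disjoint}, the classes $[A]$ and $[B]$ therefore lie on opposite sides of $\Pi$, and $U$ has no third basic tilting completion.

Let $f\colon U_0\to A$ be a minimal right $(\add U)$-approximation. By Lemma \ref{lem:nakayama}, $f_C$ is a right $(\add U_C)$-approximation. Let $N$ be its image and $M$ its cokernel. The map $\Hom(U_C,N)\to\Hom(U_C,A_C)$ is surjective and $\Ext^1(U_C,N)=0$, so $\Hom(U_C,M)=0$. As $M$ is a quotient of $A_C$, we also have $\Ext^1(U_C\oplus A_C,M)=0$.

Suppose that $f$ is not surjective, so that $M\ne0$. Then the linear form $\langle-,M\rangle$ vanishes on $\Pi$ and is positive on $[A]$. It is also positive on $[\O(-j)]$ for $j\gg0$, where its value is $\chi(M(j))$. Thus $[A]$ lies on the same side of $\Pi$ as $[\O(-j)]$ for all $j\gg0$. This cannot hold for both $A$ and $B$. After interchanging them, we may assume that $f$ is surjective.

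Put $K:=\Ker f$. Lemma \ref{lem:kernel} makes $U\oplus K$ tilting, and $[K]\equiv-[A]$ modulo $\Pi$. Hence $K\cong B^{\oplus b}\oplus U'$ with $b\ge1$ and $U'\in\add U$. By (S2), $[B]$ is an integer multiple of $[A]$ modulo $\Pi$, so $b=1$.

Since $\Ext^1(A,U)=0$, the inclusion $K\to U_0$ is a left $(\add U)$-approximation. In particular, the projection $K\to U'$ extends to $U_0$. Thus $U'$ is a summand of $U_0$ killed by $f$, and minimality gives $U'=0$. Finally, $B\to U_0$ is left minimal because its cokernel $A$ has no nonzero summand in $\add U$.
\end{proof}

\section{Numerical stability and chambers}\label{sec:chambers}

By Theorem \ref{thm:restriction}, we may and do assume $Y=C$ until Section \ref{sec:conclusion}. The chamber correspondence will follow from the next statement.

\begin{Thm}[The tilting bundle of a parameter]\label{thm:reconstruction}
Let $\theta\in K_0(\per C)$ have positive rank, and suppose $\theta\notin\Wall$. Then there is $\E\in\tilt C$ such that
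\[
\theta\in C(\E)^\circ,\qquad \partial C(\E)\cap V_{>0}\subseteq\Wall.
\]
\end{Thm}

Fix such a $\theta$ and put $r:=\rk\theta$. We extend $\theta(-)$ additively to $D^b(\Coh C)$; its values are integers.

\subsection{The numerical torsion pair}

The two lemmas below are what we need from the theory in \cite[Section 2.2]{Tom26}.

\begin{Lem}\label{lem:comparison}
There is an integer $m$ such that
\begin{equation}\label{eq:comparison}
r\chi(M(-m))\le\theta(M)\le r\chi(M(m))\qquad(M\in\Coh C).
\end{equation}
\end{Lem}
\begin{proof}
Let $C_i$ be the irreducible components of $C$ with their reduced structure, and let $\rho_i(M)\ge0$ be the length of $M$ at the generic point of $C_i$. Modulo sheaves of finite support, the class of $M$ in $K_0(\Coh C)$ is $\sum_i\rho_i(M)[\O_{C_i}]$. A class of rank zero in $V$ vanishes on sheaves of finite support, so it acts as a linear combination of the $\rho_i$. Applying this to $\theta-r[\O_C]$ and to $[\O(-1)]-[\O_C]$ gives
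\[
\theta(M)=r\chi(M)+\sum_id_i\rho_i(M),\qquad
\chi(M(j))=\chi(M)+j\sum_ie_i\rho_i(M).
\]
Here the $d_i$ are constants, and $e_i=\deg\O_{C_i}(1)>0$. Choose $m$ with $rme_i\ge|d_i|$ for all $i$.
\end{proof}

Fix this $m$, and define
\begin{align*}
\T&:=\{M\in\Coh C\mid\theta\ge0\text{ on all quotients of }M\},\\
\F&:=\{M\in\Coh C\mid\theta\le0\text{ on all subsheaves of }M\}.
\end{align*}

\begin{Lem}\label{lem:torsion}
\leavevmode
\begin{enumerate}
\item The pair $(\T,\F)$ is a torsion pair. Every nonzero object $Z$ of its tilted heart $\H$ has finite length, and $1\le\ell_\H(Z)\le\theta(Z)$.
\item The class $\T$ contains $\O(m)\oplus\O(m+1)$ and the sheaves $\kappa(y)$ of all closed points. The class $\F$ contains $\omega(-m)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A nonzero sheaf in $\T$ or $\F$ with $\theta=0$ would be semistable. Hence $\theta\ge1$ on the nonzero sheaves of $\T$, and $\theta\le-1$ on those of $\F$. Considering images gives $\Hom(\T,\F)=0$.

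Let $M\in\Coh C$. By \eqref{eq:comparison}, the integers $\theta(N)$ for $N\subseteq M$ are at most $rh^0(M(m))$. If $N$ attains their maximum, then $N\in\T$ and $M/N\in\F$. Thus $(\T,\F)$ is a torsion pair. The additive function $\theta$ is at least $1$ on every nonzero object of $\H$, so it bounds the length.

(2) If $Q$ is a quotient of $\O(m)\oplus\O(m+1)$, then $Q(-m)$ is globally generated. So $H^1(Q(-m))=0$, and \eqref{eq:comparison} gives $\theta(Q)\ge0$. The sheaf $\kappa(y)$ is simple, and $\theta(\kappa(y))=r[\kappa(y):k]>0$. For $N\subseteq\omega(-m)$, we have
\[
\theta(N)\le rh^0(N(m))\le rh^0(\omega)=rh^1(\O_C)=0.\qedhere
\]
\end{proof}

\subsection{Reconstruction from essential extensions}

A length category need not have any nonzero projective objects. The following proposition produces them in $\H$, by combining duality with the method of \cite[Proposition 2.14]{Del90}.

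\begin{Prop}\label{prop:cover}
For every $G\in\T$, there is an exact sequence of sheaves
\[
0\longrightarrow K\longrightarrow P\longrightarrow G\longrightarrow0
\]
with $K,P\in\T$ and $\Ext_C^1(P,T)=0$ for all $T\in\T$.
\end{Prop}
\begin{proof}
In this proof, subobjects, kernels and images are taken in $\H$. An \emph{essential extension} of $G$ is an epimorphism $p\colon P\to G$ in $\H$ such that $P\in\T$ and no proper subobject of $P$ maps onto $G$. The identity of $G$ is an example.

\emph{Essential extensions have bounded length.}
Let $p\colon P\to G$ be essential, let $S\in\H$ be simple, and let $g\colon P\to S$ be nonzero. The maximal subobject $\Ker g$ contains $\Ker p$, since otherwise $\Ker g+\Ker p=P$ and $\Ker g$ would map onto $G$. Thus $g$ factors through $p$, and
\[
\Hom_\H(P,S)\cong\Hom_\H(G,S).
\]
By Lemma \ref{lem:torsion}, the object $I:=\omega(-m)[1]$ belongs to $\H$. Let $I_1,\ldots,I_t$ be its composition factors, with multiplicity. Duality (S3) gives
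\[
h^0(P(m))=\dim_k\Ext_C^1(P,\omega(-m))=\dim_k\Hom_\H(P,I).
\]
Together with \eqref{eq:comparison} and left exactness of $\Hom_\H(P,-)$, this yields
\[
\ell_\H(P)\le\theta(P)\le r\dim_k\Hom_\H(P,I)
\le r\sum_{j=1}^t\dim_k\Hom_\H(G,I_j).
\]
The last expression is finite and does not depend on $P$.

\emph{A longest one has no extensions.}
Choose an essential extension $p\colon P\to G$ of maximal length. Let
\[
0\longrightarrow T\longrightarrow Q\longrightarrow P\longrightarrow0
\]
be an exact sequence of sheaves with $T\in\T$. Then $Q\in\T$, and the sequence is also exact in $\H$. Choose a subobject $Q'\subseteq Q$ which is minimal among those mapping onto $G$. By (S4), $Q'\in\T$, so $Q'\to G$ is essential and $\ell_\H(Q')\le\ell_\H(P)$. Since $p$ is essential, $Q'\to P$ is an epimorphism. It is therefore an isomorphism, and the sequence splits.

Finally, $K:=\Ker p$ lies in $\T$ by (S4). Hence $0\to K\to P\to G\to0$ is exact in $\Coh C$ as well.
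\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reconstruction}]
\emph{The bundle.}
Apply Proposition \ref{prop:cover} to $G:=\O(m)\oplus\O(m+1)$. For each closed point $y$, we have $\kappa(y)\in\T$, and so
\[
\Ext^1_{\O_{C,y}}(P_y,\kappa(y))=\Ext_C^1(P,\kappa(y))=0.
\]
Thus $P$ is locally free, and hence so is $K$. Since $\Ext^2(G,-)=0$, the vanishing of $\Ext^1(P,\T)$ implies that of $\Ext^1(K,\T)$. Both bundles belong to $\T$, so $P\oplus K$ is pretilting. It is tilting because $G\in\thick(P\oplus K)$. Let $\E=\bigoplus_{i=1}^n\E_i$ be the basic bundle with the same indecomposable summands.

\emph{The cone.}
We have $\Hom(\E,\F)=0$, $\Ext^1(\E,\T)=0$ and $\Ext^{\ge2}(\E,-)=0$. Therefore
\[
\Hom_{D^b(\Coh C)}(\E,Z[q])=0\qquad(Z\in\H,\ q\ne0).
\]
In particular, each $\E_j$ is a projective object of $\H$ with local endomorphism ring, so it is the projective cover of each of its simple quotients. Choose one such quotient $S_j$. Uniqueness of projective covers gives $\Hom_\H(\E_i,S_j)=0$ for $i\ne j$. Thus
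\begin{equation}\label{eq:dual}
\mathbb R\!\Hom(\E_i,S_j)=0\quad(i\ne j),\qquad \langle\E_j,S_j\rangle>0.
\end{equation}
Write $\theta=\sum_ia_i[\E_i]$. Then $a_j\langle\E_j,S_j\rangle=\theta(S_j)>0$ by Lemma \ref{lem:torsion}(1). Hence $\theta\in C(\E)^\circ$.

\emph{The boundary.}
By (S4), $S_j$ is $M_j$ or $M_j[1]$ for a nonzero sheaf $M_j$. Let $\eta\in\partial C(\E)\cap V_{>0}$, and choose $j$ such that $\eta\in\sum_{i\ne j}\mathbb R_{\ge0}[\E_i]$. By \eqref{eq:dual}, we have $\eta(M_j)=0$. Every $N\subseteq M_j$ satisfies $\Hom(\E_i,N)=0$ for $i\ne j$, so $\eta(N)\le0$. Thus $M_j$ is $\eta$-semistable.
\end{proof}

\subsection{Chambers and the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Assertion (4) is contained in Theorem \ref{thm:restriction}, and (1) is Theorem \ref{thm:fan}(1). By the intersection formula, the cones of distinct basic tilting bundles have a common facet exactly when the bundles have $n-1$ common summands. An irreducible mutation keeps $n-1$ summands, and Theorem \ref{thm:fan}(2) gives the converse. This proves (3).

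For (2), we may take $Y=C$ by Theorem \ref{thm:restriction}. Let $\E\in\tilt C$, and suppose that a sheaf $M$ is semistable for some $\theta\in C(\E)^\circ$. Lemma \ref{lem:signs}(2), applied to images, gives $\Hom(\E,M)=0$. Lemma \ref{lem:signs}(1) then gives $\Ext^1(\E,M)=0$. Since $\thick(\E)$ contains every $\O(j)$, this forces $M=0$, a contradiction. So the connected open set $C(\E)^\circ$ avoids $\overline{\Wall}$ and lies in a chamber.

Conversely, let $D$ be a chamber. It is open, so it contains a rational point. As $\Wall$ is stable under positive scaling, Theorem \ref{thm:reconstruction} applies to an integral multiple of this point. It gives $\E\in\tilt C$ such that $D$ meets $C(\E)^\circ$ and avoids $\partial C(\E)$. Connectedness gives $D\subseteq C(\E)^\circ$, and the previous paragraph gives equality.

Thus every chamber is an open tilting cone, and every open tilting cone lies in a chamber. These cones are pairwise disjoint by Proposition \ref{prop:disjoint}, which proves (2).
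\end{proof}

\begin{Rem}
Completeness of $R$ was used only for the Krull--Schmidt property, including its use in (S2). Module-finite algebras over a henselian local ring are semiperfect, so the same proof gives Theorem \ref{intro:main} over every noetherian henselian local ring.
\end{Rem}

\begin{thebibliography}{HRS96}

\bibitem[AIR14]{AIR14}
T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AI12]{AI12}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[Asa21]{Asa21}
S.~Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021), 107615.

\bibitem[BKT14]{BKT14}
P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

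\bibitem[Bon81]{Bon81}
K.~Bongartz, \emph{Tilted algebras}, in: Representations of algebras (Puebla, 1980), Lecture Notes in Math. \textbf{903}, Springer, 1981, 26--38.

\bibitem[BST19]{BST19}
T.~Br\"ustle, D.~Smith and H.~Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019), 106746.

\bibitem[Del90]{Del90}
P.~Deligne, \emph{Cat\'egories tannakiennes}, in: The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

\bibitem[DIJ19]{DIJ19}
L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), 852--892.

\bibitem[Fus26]{Fus26}
R.~Fushimi, \emph{Silting theory and derived base change}, arXiv:2603.18790.

\bibitem[HRS96]{HRS96}
D.~Happel, I.~Reiten and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

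\bibitem[Kim24]{Kim24}
Y.~Kimura, \emph{Tilting and silting theory of noetherian algebras}, Int. Math. Res. Not. IMRN (2024), no.~2.

\bibitem[KY14]{KY14}
S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[Nee96]{Nee96}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem[Sta]{Sta}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tom26]{Tom26}
R.~Tomonaga, \emph{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.

\bibitem[VdB04]{VdB04}
M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

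\bibitem[Yur18]{Yur18}
T.~Yurikusa, \emph{Wide subcategories are semistable}, Doc. Math. \textbf{23} (2018), 35--47.

\end{thebibliography}

\end{document}
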